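\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Or}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Fractal zeta functions of spiralling orbits]{Fractal zeta functions of spiralling orbits:\\ quadratic irrationals and the Riemann zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orbits of parabolic germs of the line have only real complex dimensions. We show that the complex dimensions of spiralling orbits are governed by arithmetic.

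At an attracting Neimark--Sacker point of the plane with irrational rotation number $\alpha$, the fractal zeta function of an orbit continues beyond its critical line if and only if $\alpha$ is quadratic. It then has infinitely many nonreal poles, which determine the field $\Q(\alpha)$. For every other $\alpha$ the critical line is a natural boundary. The upper box dimension is $1$ and the lower one is $\frac23(1+\frac1\mu)$, where $\mu$ is the irrationality exponent of $\alpha$.

We also give a family of quartic parabolic germs of $\C^2$ with the following property. For all but countably many parameters, the nonreal complex dimensions of an orbit in a half-plane are exactly an affine copy of all nontrivial zeros of the Riemann zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question behind this paper is: \emph{Which orbits of a diffeomorphism are fractal, and what do their complex dimensions see?}

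Let $f$ be a germ of a diffeomorphism of $(\R^N,0)$, and let
$$\Or=\{z_n=f^{\circ n}(z_0):n\ge0\},\qquad z_0\neq0,$$
be an orbit converging to $0$. Its \emph{tube function} $V(\eps)=|\Or_\eps|$ is the volume of its $\eps$-neighborhood. Its \emph{distance zeta function} is
\begin{equation}\label{eq:zeta}
\zeta_\Or(s)=\int_{\Or_1}d(z,\Or)^{s-N}dz=V(1)+(N-s)\int_0^1\eps^{s-N-1}V(\eps)\,d\eps,
\end{equation}
see \cite[Theorem 2.2.1]{LRZ}. The integrals converge to the right of the \emph{critical line} $\re s=\overline{\dim}_B\Or$. The poles of a meromorphic continuation are the \emph{complex dimensions} of $\Or$. Following Lapidus, a set is called \emph{fractal} if one of them is not real \cite{LvF,LRZ}.

On the line, Marde\v si\'c, Radunovi\'c and Resman \cite{MRR} proved that the zeta function of a parabolic orbit is meromorphic in $\C$, that its poles are real, and that they reveal the formal class of the germ. With Klime\v s, they later read the analytic class from a related theta function \cite{KMRR}. Orbits of linear contractions, on the other hand, have nonreal complex dimensions. This contrast led to the suggestion in \cite{MRR} that nonreal complex dimensions detect \emph{linear} self-similarity, and that they miss the nonlinear regularity of nonhyperbolic orbits.

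Here we study nonhyperbolic orbits which spiral. Such an orbit cannot be described by a single critical time, since points of many different turns become neighbors. Near each of its points it looks like a planar lattice, and the tube function records how this lattice moves in the space of lattices. We treat two motions.

The first occurs at a Neimark--Sacker point. Besides the fold and the flip, which are one-dimensional, this is the only nonhyperbolic fixed point in generic one-parameter families. The lattice follows the \emph{geodesic flow}. We prove that the zeta function continues past the critical line exactly when the geodesic approaches a closed one, that is, when the rotation number is quadratic. For these germs the suggestion of \cite{MRR} thus holds in a precise form, with self-similarity meaning periodicity of the continued fraction.

The second occurs for parabolic germs in higher dimension. The lattice runs along longer and longer closed \emph{horocycles}, and the nonreal complex dimensions are the zeros of the Riemann zeta function. Their number up to height $T$ is of order $T\log T$, while a self-similar string has only $O(T)$ complex dimensions \cite{LvF}. So complex dimensions of orbits can see more than self-similarity. A geometry having the Riemann zeros as complex dimensions is a recurring theme of the theory \cite{La}. Strings built from primes or from Farey fractions have such poles by construction. In our example the only input is one orbit of a polynomial map.

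Several of the ideas we use come from elsewhere. The description of spiral point sets by lattices along a modular geodesic is known in phyllotaxis \cite{Le,Ba,YSS,AT}, and lattices along horocycles appear in the work of Elkies and McMullen on $\sqrt n$ modulo $1$ \cite{EM}. The model for our dichotomy is the series $\sum(\{n\alpha\}-\frac12)n^{-s}$. Hecke \cite{He} and Hardy and Littlewood \cite{HL} continued it for quadratic $\alpha$, and the latter expected a natural boundary for other irrationals. We obtain natural boundaries by the method of right limits of Agmon \cite{Ag} and Breuer and Simon \cite{BS}, as in Szeg\H o's theorem on power series with finitely many distinct coefficients. Lack of smoothness of a volume function was used to prove oscillation in \cite{KPW}. The link between closed horocycles and the Riemann zeros is due to Zagier \cite{Za}, see also \cite{Sa}.

\section{Main results}

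We call a $C^4$ germ $f$ of $(\R^2,0)=(\C,0)$ a \emph{Neimark--Sacker germ} if a change of variables $z=\phi(w)=w+O(|w|^2)$, polynomial in $w,\bar w$, brings it to the form
\begin{equation}\label{eq:nf}
w\mapsto e^{2\pi i\alpha}w\big(1-c|w|^2\big)+O(|w|^4),\qquad \alpha\in\R\setminus\Q,\quad \re c>0.
\end{equation}
Such a normal form, with some $c\in\C$, exists whenever $Df(0)$ is an irrational rotation \cite[Chapter 4]{Ku}. Thus distances are measured in the Euclidean metric preserved by $Df(0)$, and the only assumption is the sign of the first Lyapunov coefficient. A homothety does not affect the location of singularities of $\zeta_\Or$, so we normalize
$$c=\tfrac12(1+ib),$$
and call $b\in\R$ the \emph{twist}. Let $\mathcal X$ be the space of lattices of covolume $\pi$ in $\R^2$, and put
$$g_t(x,y)=(e^{t/2}x,e^{-t/2}y),\qquad \Lambda_\alpha=\big\{\big(2\pi(q\alpha-p),\,q/2\big):p,q\in\Z\big\}\in\mathcal X.$$
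We write $\|\cdot\|$ for the distance to $\Z$. The irrationality exponent $\mu\in[2,\infty]$ of $\alpha$ is the supremum of those $\nu$ for which $\|q\alpha\|\le q^{1-\nu}$ infinitely often.

\begin{thmA}[Tube function and box dimensions]
Let $\Or$ be an orbit of a Neimark--Sacker germ. There is a positive bounded continuous function $\Phi$ on $\mathcal X$, depending only on $b$, such that
\begin{equation}\label{eq:A1}
V(\eps)=\eps\,\Phi\big(g_{\log(1/\eps)}\Lambda_\alpha\big)+O(\eps^{6/5}),\qquad\eps\to0^+.
\end{equation}
Moreover,
\begin{equation}\label{eq:A2}
V(\eps)\asymp\min_{q\ge1}\big(\eps^2q+\eps\|q\alpha\|\big)^{2/3},
\end{equation}
and
$$\overline{\dim}_B\Or=1,\qquad \underline{\dim}_B\Or=\frac23\Big(1+\frac1\mu\Big).$$
\end{thmA}

The bounds $\frac23\le\underline{\dim}_B\Or\le\overline{\dim}_B\Or\le\frac43$ are due to Horvat Dmitrovi\'c \cite{HD}. It is stated there that the value $\frac43$ is attained for irrational $\alpha$; Theorem A corrects this statement.

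\begin{thmB}[Complex dimensions of Neimark--Sacker orbits]
Let $\Or$ be an orbit of a Neimark--Sacker germ with arbitrary twist.
\begin{enumerate}
\item Let $\alpha$ be quadratic, and let $\upsilon>1$ be a unit of norm $1$ in $\Q(\alpha)$ which preserves $\Z+\Z\alpha$. Then $\zeta_\Or$ is meromorphic in $\re s>\frac45$. Its poles there are simple and form an infinite subset of
$$1+\frac{\pi i}{\log\upsilon}\,\Z.$$
\item If $\alpha$ is not quadratic, then $\zeta_\Or$ has no meromorphic continuation to a neighborhood of any point of the line $\re s=1$.
\end{enumerate}
In neither case is $\Or$ Minkowski measurable.
\end{thmB}

In case (2) the orbit is \emph{maximally hyperfractal} in the terminology of \cite{LRZ}.

\begin{corollary}
One orbit shows, through its box dimensions and its zeta function, the irrationality exponent of $\alpha$ and whether $\alpha$ is quadratic. If it is, any nonreal pole $1+i\theta$ determines $\Q(\alpha)$.
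\end{corollary}

\begin{proof}
A positive integer power of $e^{\pi/|\theta|}$ equals $\upsilon$. No other quadratic field contains such a power, since no positive power of $\upsilon$ is rational.
\end{proof}

Our last theorem concerns the polynomial germs of $(\C^2,0)$
$$f_a(x,w)=\Big(x-\tfrac13x^4,\ w\big(1+ix-\tfrac12x^2-ax^3\big)\Big),\qquad \tfrac35\le a<\tfrac23.$$
They are tangent to the identity and preserve $\R\times\C=\R^3$. We regard their orbits as subsets of $\R^3$.

\begin{thmC}[Riemann zeros as complex dimensions of a parabolic orbit]
Let $\Or$ be the orbit under $f_a$ of a point $(x_0,w_0)$ with $0<x_0<1$ and $w_0\ne0$. Put $D=\frac{6}{3a+4}>1$.
\begin{enumerate}
\item The orbit is Minkowski measurable of dimension $D$, and $\zeta_\Or$ is meromorphic in $\re s>2-D$. It has a simple pole at $D$. Its other poles in this half-plane are among the points
$$s_\rho=1+(D-1)(\rho-1),$$
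where $\rho$ runs over the nontrivial zeros of the Riemann zeta function.
\item There is a countable set of parameters, independent of the orbit, outside which every $s_\rho$ is a pole, of order equal to the multiplicity of $\rho$.
\end{enumerate}
\end{thmC}

\begin{corollary}\label{cor:rh}
For every $a$ outside this countable set, the Riemann hypothesis holds if and only if all nonreal complex dimensions of $\Or$ in $\re s>2-D$ lie on the line $\re s=\frac{3-D}2$.
\end{corollary}

Theorem A is proved in Section \ref{sec:A}. The main step towards Theorem B is Proposition \ref{prop:sing}, which says that $\Phi$ oscillates along closed geodesics and separates asymptotic ones. Theorems B and C are proved in Sections \ref{sec:B} and \ref{sec:C}.

\section{Auxiliary definitions}

For $S\subset\R^N$, let $v(S,\eps)$ be the volume of the truncated Voronoi cell
$$\{z:\ |z|<\eps,\ |z|\le|z-p|\text{ for all }p\in S\}.$$
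Dividing $\Or_\eps$ according to the nearest point of $\Or\cup\{0\}$, we get for every $K$
\begin{equation}\label{eq:vor}
0\le V(\eps)-\sum_{n<K}v(\Or-z_n,\eps)\le\big|\{z_n:n\ge K\}_\eps\big|.
\end{equation}
Since the cells are star-shaped, $V(C\eps)\le C^NV(\eps)$ for $C\ge1$. For a lattice $L$ of rank two in $\R^N$, $N\in\{2,3\}$, we have
\begin{equation}\label{eq:triv}
v(L,\eps)=O(\eps^N),\qquad v(L,\eps)\le(2\eps)^{N-2}\covol L.
\end{equation}

\begin{lemma}\label{lem:pert}
Suppose that for each $p\in S$ with $0<|p|<2\eps$ there is $p'\in S'$ with $|p-p'|\le\kappa|p|$, and that the same holds with $S$ and $S'$ exchanged. Then $|v(S,\eps)-v(S',\eps)|\le C_N\kappa\eps^N$.
\end{lemma}

The proof is in the Appendix. The conclusion is trivial unless $\kappa$ is small, so we always assume this when applying the lemma. The bound does not depend on the shape of the cell, so we need no Diophantine condition on $\alpha$.

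For $u>0$, define a linear map $M_u:\R^2\to\C$, of determinant $u^{-2}$, by
$$M_u(x,y)=u^{-1/2}\big(ix-(1+ib)y/u\big).$$
Note that $M_u=u^{-1}M_1g_{\log u}$. The \emph{model tube function} of $\Lambda\in\mathcal X$, and the function $\Phi$, are
$$W(\Lambda,\eps)=\int_0^\infty v(M_u\Lambda,\eps)\,du,\qquad\Phi(\Lambda)=W(\Lambda,1).$$
Replacing $u$ by $e^tu$ gives
\begin{equation}\label{eq:scale}
W(\Lambda,e^{-t}\eps)=e^{-t}\,W(g_t\Lambda,\eps).
\end{equation}
Finally, we use the shears $P_r(x,y)=(x+ry,y)$ and $Q_r(x,y)=(x,y+rx)$. They satisfy $g_tP_r=P_{e^tr}g_t$ and $g_tQ_r=Q_{e^{-t}r}g_t$.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is positive, bounded and continuous. Moreover:
\begin{enumerate}
\item $\Phi(P_r\Lambda)$ and $\Phi(Q_r\Lambda)$ equal $\Phi(\Lambda)+O(|r|^{1/3})$, uniformly in $\Lambda$;
\item if $(1,0)\in\Lambda$, then $\Phi(g_t\Lambda)=O(e^{t/3})$ as $t\to-\infty$.
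\end{enumerate}
\end{lemma}

This is also proved in the Appendix.

\section{Proof of Theorem A}\label{sec:A}

\subsection{The local lattice}
Let $z_n=\phi(w_n)$. By \eqref{eq:nf}, $|w_{n+1}|^{-2}=|w_n|^{-2}+1+O(|w_n|)$. Hence $|w_n|^{-2}=n+O(\sqrt n)$, and
\begin{equation}\label{eq:step}
w_{n+1}/w_n=\exp\big(2\pi i\alpha-c/n+O(n^{-3/2})\big).
\end{equation}
Let $n$ be large and $|q|\le n/2$. Then $\big|\log|w_{n+q}/w_n|\big|\asymp|q|/n$, and the argument of $w_{n+q}/w_n$ is $2\pi q\alpha+O(|q|/n)$. Therefore
\begin{equation}\label{eq:dist}
|z_{n+q}-z_n|\asymp n^{-1/2}\big(\|q\alpha\|+|q|/n\big).
\end{equation}
For $e=(2\pi(q\alpha-p),q/2)\in\Lambda_\alpha$, put $\sigma=\sqrt n\,M_ne=2\pi i(q\alpha-p)-cq/n$. Then $|q|/n\le2|\sigma|$. If $|\sigma|$ is small, \eqref{eq:step} and $D\phi(w)=I+O(|w|)$ give
\begin{equation}\label{eq:loc}
z_{n+q}-z_n=\frac{w_n}{|w_n|}\,M_ne\cdot\big(1+O(n^{-1/2}+|\sigma|)\big).
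\end{equation}
Conversely, suppose that $\sqrt n\,|z_{n+q}-z_n|$ is small. Comparing moduli gives $|q|\le n/2$. By \eqref{eq:dist}, $|\sigma|\asymp\sqrt n\,|z_{n+q}-z_n|$ for the integer $p$ nearest to $q\alpha$, so \eqref{eq:loc} applies again.

Also $M_uM_n^{-1}=I+O(1/n)$ for $n\le u\le n+1$. Lemma \ref{lem:pert} now yields
$$v(\Or-z_n,\eps)=\int_n^{n+1}v(M_u\Lambda_\alpha,\eps)\,du+O\big(\eps^2(n^{-1/2}+\eps n^{1/2})\big).$$
The points $z_n$ with $n\ge K$ lie in a disc of radius $O(K^{-1/2})$. By \eqref{eq:vor} and \eqref{eq:triv},
$$V(\eps)=W(\Lambda_\alpha,\eps)+O\big(\eps^2K^{1/2}+\eps^3K^{3/2}+K^{-1}\big).$$
Taking $K=\lceil\eps^{-6/5}\rceil$ and using \eqref{eq:scale} proves \eqref{eq:A1}.

\subsection{The box dimensions}
Let $m=\eps^2q+\eps\|q\alpha\|$ be minimal over $q\geq1$. By Dirichlet's theorem, $\eps^2\le m\le2\eps^{3/2}$. The minimizing $q$ is the denominator of a convergent of $\alpha$, so $\|k\alpha\|\ge1/(2q)$ for $0<k<q$. Put
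$$n_1=m^{2/3}\eps^{-2},\qquad n_2=m^{-2/3}.$$
Then $n_1\le3n_2$ and $q\le m^{1/3}n_1=o(n_1)$.

For the upper bound, join $z_n$ to $z_{n+q}$ for $n_1\le n\le3n_2$. By \eqref{eq:dist}, we obtain at most $q$ polygonal lines of total length
$$O\big(\|q\alpha\|n_2^{1/2}+qn_1^{-1/2}\big)=O(m^{2/3}/\eps).$$
Their $\eps$-neighborhood has area $O(m^{2/3})$. The earlier points contribute $O(\eps^2n_1)$ and the later ones $O(1/n_2)$. Thus $V(\eps)=O(m^{2/3})$.

For the lower bound, suppose first that $\eps^2q\ge m/2$. Take two points with indices in $[n_1,\frac32n_1]$ differing by $k>0$. By \eqref{eq:dist}, their distance is $\gtrsim qn_1^{-3/2}\gtrsim\eps$ if $k\ge q$, and $\gtrsim n_1^{-1/2}/q\gtrsim\eps$ if $k<q$. Hence $V(\eps)\gtrsim\eps^2n_1=m^{2/3}$.

Otherwise $\eps\|q\alpha\|\ge m/2$, and the next denominator is $q'\asymp\eps/m=o(n_2)$. The numbers $k\alpha$, $0\le k<q'$, are $O(1/q')$-dense modulo $1$. Let $n_2\le n\le2n_2$. By \eqref{eq:step}, every point of the annulus $|w_{n+1}|\le|w|\le|w_n|$ lies within
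$$O\big(n^{-1/2}(1/q'+q'/n)\big)=O(\eps)$$
of some $w_{n+k}$. Thus $V(C\eps)\gtrsim1/n_2=m^{2/3}$ for a constant $C$, and \eqref{eq:A2} follows.

If $\eps=q_j^{-2}$, where $q_j$ is the denominator of a convergent, then $m\ge\frac12\eps^{3/2}$. Hence $0<\limsup V(\eps)/\eps<\infty$ and $\overline{\dim}_B\Or=1$.

Let $\nu>1$. If $\|q\alpha\|\le q^{1-\nu}$, then $m\le2\eps^{2-1/\nu}$ at $\eps=q^{-\nu}$. Conversely, $m\le\eps^{2-1/\nu}$ implies $\|q\alpha\|\le q^{1-\nu}$ for the minimizing $q$, which tends to infinity as $\eps\to0$. So $\limsup\log m/\log\eps=2-1/\mu$, and $\underline{\dim}_B\Or=2-\frac23(2-\frac1\mu)$. \qed

\section{Singularities of the model tube function}

We call $\Lambda\in\mathcal X$ \emph{admissible} if $|xy|$ is bounded away from $0$ on its nonzero vectors $(x,y)$. By Mahler's criterion, this means that $\{g_t\Lambda:t\in\R\}$ is relatively compact. We call $\Lambda$ \emph{periodic} if $g_T\Lambda=\Lambda$ for some $T>0$.

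\begin{proposition}\label{prop:sing}
For every twist $b$:
\begin{enumerate}
\item if $\Lambda$ is periodic, then $W(\Lambda,\cdot)$ is not of class $C^\infty$ on $(0,\infty)$;
\item if $\Lambda$ and $P_r\Lambda$ are admissible and $r\ne0$, then $W(\Lambda,\cdot)\ne W(P_r\Lambda,\cdot)$.
\end{enumerate}
\end{proposition}

We find a singularity of $W$ and show that it moves under $P_r$. Different singularities are used for $|b|<\sqrt3$ and for $|b|\ge\sqrt3$.

\subsection{The second derivative}
Let $L$ be a planar lattice with covering radius $R$. A nonzero $p\in L$ is a \emph{side} if the closed disc with diameter $[0,p]$ contains no third point of $L$. It is a \emph{diagonal} if it is the sum of two orthogonal vectors forming a basis; then $|p|=2R$. We recall some elementary facts.

The Voronoi cell of $0$ is inscribed in the circle of radius $R$, and its edges lie on the bisectors of the sides. A nonrectangular lattice has three pairs $\pm p$ of sides, which form an acute triangle of circumradius $R$. If $p$ is neither a side nor a diagonal, the open disc on $[0,p]$ contains a point of $L$. Consequently, in a continuous family of lattices a vector can start or stop being a side only when it is a diagonal.

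Measuring the part of the circle of radius $\eps$ inside the cell, we get
$$\frac1\eps\,\partial_\eps v(L,\eps)=2\pi-4\sum_{\text{sides }\pm p,\ |p|<2\eps}\arccos\frac{|p|}{2\eps},\qquad\eps<R.$$
The right side tends to $0$ as $\eps\to R$, and the left side vanishes for $\eps>R$.

For admissible $\Lambda$ and $e\in\Lambda$, put $\ell_e(u)=\frac12|M_ue|$, and let $R(u)$ be the covering radius of $M_u\Lambda$. We say that $e$ is a side at $u$ if $M_ue$ is a side of $M_u\Lambda$, and likewise for diagonals. By Tonelli's theorem, $-\frac\eps4\partial_\eps(\eps^{-1}\partial_\eps W)$ equals, as a distribution,
\begin{equation}\label{eq:H}
H(\eps)=\sum_{\pm e}\int_{J_e(\eps)}\frac{\ell_e(u)\,du}{\sqrt{\eps^2-\ell_e(u)^2}},
\end{equation}
where
$$J_e(\eps)=\{u:\ e\text{ is a side at }u,\ \ \ell_e(u)<\eps<R(u)\}.$$
On a compact $g_t$-invariant set of lattices we have, uniformly,
\begin{equation}\label{eq:adm}
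\ell_e(u)\gtrsim1/u\quad(e\ne0),\qquad R(u)\lesssim1/u.
\end{equation}
So, locally in $\eps$, only finitely many $e$ and a compact range of $u$ enter \eqref{eq:H}.

We also use the following \emph{nested bases} of an admissible lattice. The direction of the $y$-axis is irrational for $\Lambda$, so there is a basis $e_j=(x_j,y_j)$, $j=1,2$, with $x_1<0<x_2$ and $y_1,y_2>0$. Replace $e_2$ by $e_1+e_2$ if $x_1+x_2>0$ (a \emph{left step}), and replace $e_1$ by $e_1+e_2$ otherwise (a \emph{right step}). The new basis has the same signs, and we repeat. Both kinds of step occur infinitely often.

\subsection{Proof of Proposition \ref{prop:sing} for $|b|<\sqrt3$}
For every $e=(x,y)\in\R^2$,
\begin{equation}\label{eq:len}
4\ell_e(u)^2=\frac{x^2}u-\frac{2bxy}{u^2}+\frac{(1+b^2)y^2}{u^3}.
\end{equation}
The form $X^2-4bXY+3(1+b^2)Y^2$ is positive definite. Hence $u\ell_e'/\ell_e\le-\delta$ for some $\delta>0$ independent of $e\neq0$, and so $u^\delta R(u)$ is nonincreasing. Define $u^*=u^*(\eps)$ by $R(u^*)=\eps$, and $u_e$ by $\ell_e(u_e)=\eps$.

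On $(u_e,u^*)$ we have $\ell_e<R$, so $e$ is never a diagonal there. It is therefore a side on all of this interval or nowhere on it. If $M_{u^*}\Lambda$ is not rectangular, \eqref{eq:H} thus reduces to its three sides. The substitution $\ell_e=\eps\cos\theta$ gives
\begin{equation}\label{eq:H3}
H(\eps)=\sum_{j=1}^3\int_{u_{e_j}}^{u^*}\frac{\ell_j\,du}{\sqrt{\eps^2-\ell_j^2}}
=\sum_{j=1}^3\int_0^{\theta_j}\frac{\eps\cos\theta\,d\theta}{\big|\ell_j'\big(\ell_j^{-1}(\eps\cos\theta)\big)\big|},
\end{equation}
where $\ell_j=\ell_{e_j}$ and $\cos\theta_j=\ell_j(u^*)/\eps$. In particular, $H$ is smooth near such $\eps$.

We call $u_0$ a \emph{flip} if, for some basis $e_1,e_2$, the scalar product $p(u)=\langle M_ue_1,M_ue_2\rangle$ has a simple zero at $u_0$. We call $\eps_0=R(u_0)$ the \emph{radius} of the flip.

\begin{lemma}\label{lem:corner}
The derivative of $H$ has a positive jump at the radius of a flip.
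\end{lemma}

\begin{proof}
For $u\neq u_0$ near $u_0$, the sides are $e_1$, $e_2$ and the shorter of $e_1\pm e_2$. By the laws of cosines and sines,
$$\ell_3^2=\ell_1^2+\ell_2^2-\tfrac12|p|,\qquad R=\ell_3+O(p^2),\qquad\sin\theta_3=\frac{|p|}{4\ell_1\ell_2}\quad\text{at }u=u^*.$$
So $R$ and $\ell_3$ have the same right and left derivatives $-m_+$ and $-m_-$ at $u_0$. Here $m_\pm>0$ and $k:=m_+-m_-=|p'(u_0)|/(2\eps_0)>0$.

The sum of the first two terms of \eqref{eq:H3} is a smooth function of $(\eps,u^*)$. At the flip, its derivative in $u^*$ is $\ell_1/\ell_2+\ell_2/\ell_1=\eps_0^2/(\ell_1\ell_2)$. The derivative of $u^*(\eps)$ jumps by $1/m_+-1/m_-=-k/(m_+m_-)$. The third term equals
$$(1+o(1))\frac{\eps_0\theta_3}{m_\pm}=(1+o(1))\frac{\eps_0^2k}{2\ell_1\ell_2m_\pm^2}\,|\eps-\eps_0|,$$
where the sign is that of $u^*-u_0$. The total jump of $H'$ is therefore
$$\frac{\eps_0^2k}{2\ell_1\ell_2}\Big(\frac1{m_+^2}+\frac1{m_-^2}-\frac2{m_+m_-}\Big)=\frac{\eps_0^2k}{2\ell_1\ell_2}\Big(\frac1{m_-}-\frac1{m_+}\Big)^2>0.\qedhere$$
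\end{proof}

\begin{lemma}\label{lem:move}
Every admissible $\Lambda_0$ has a flip whose radius has nonzero derivative at $r=0$ along the family $P_r\Lambda_0$.
\end{lemma}

\begin{proof}
Put $\tau=-r+(b+i)/u$. Then $M_uP_r(x,y)=iu^{-1/2}y\,(x/y-\bar\tau)$. Take one of the nested bases, and let $\tau_j=x_j/y_j$ and $d=\tau_2-\tau_1$. The images of $e_1,e_2$ are orthogonal exactly when $\tau$ lies on the semicircle over $[\tau_1,\tau_2]$.

Since $\tau_1<0<\tau_2$, the ray $\{(b+i)/u:u>0\}$ crosses this semicircle once and transversally. This gives a flip. The crossing point moves with nonzero velocity when $r$ varies, because $r=b\im\tau-\re\tau$. Writing its real part as $\tau_1+Xd$, $0<X<1$, we find that the radius satisfies
$$4\eps_0^2=\im\tau\cdot\sum_{j=1}^2y_j^2|\tau-\tau_j|^2=d^3\sqrt{X(1-X)}\,\big(y_1^2X+y_2^2(1-X)\big).$$
The logarithmic derivative of the last expression in $X$ is strictly decreasing in $X$ and strictly increasing in $y_1/y_2$. So there is a single critical point $X^*$, and it increases with $y_1/y_2$.

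Suppose that the lemma fails. Then the ray crosses each of the nested semicircles at its critical point. A left step keeps $\tau_1$ and decreases both $d$ and $y_1/y_2$, so it moves the critical point strictly to the left. Symmetrically, a right step moves it strictly to the right. But the crossing points descend along a straight line, so their real parts are monotone. Since both kinds of step occur, this is a contradiction.
\end{proof}

The two lemmas give (1). For (2), suppose that the two functions are equal. Choose $t_j\to-\infty$ such that $\Lambda_j=g_{t_j}\Lambda$ converges to some $\Lambda_0$, and put $r_j=e^{t_j}r$. By \eqref{eq:scale}, the lattices $\Lambda_j$ and $P_{r_j}\Lambda_j$ have the same function $W$.

Take the flip of $\Lambda_0$ given by Lemma \ref{lem:move}. It persists for nearby lattices. For them, $H$ has exactly one nonsmooth point in a fixed small neighborhood of $\eps_0$, namely the radius of this flip. For large $j$ this radius is strictly monotone along $P_{r'}\Lambda_j$, with $r'$ between $0$ and $r_j$. This is a contradiction. \qed

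\subsection{Proof of Proposition \ref{prop:sing} for $|b|\ge\sqrt3$}
The reflection $x\mapsto-x$ changes the signs of $b$ and $r$, so we assume $b\ge\sqrt3$. By \eqref{eq:len},
$$4\ell_e(u)^2=\frac{x^3}y\,\Pi\Big(\frac y{xu}\Big),\qquad\Pi(\theta)=\theta-2b\theta^2+(1+b^2)\theta^3.$$
The critical points of $\Pi$ are $\theta_\pm=\frac{2b\pm\sqrt{b^2-3}}{3(1+b^2)}>0$. Thus $\ell_e$ has critical points only if $xy>0$, and its critical values are
$$\eps_\pm(e)=\tfrac12\big(\Pi(\theta_\pm)\,x^3/y\big)^{1/2}.$$
For $b>\sqrt3$, the value $\eps_+(e)$ is a nondegenerate local minimum and $\eps_-(e)>\eps_+(e)$ is a nondegenerate local maximum. For $b=\sqrt3$ they merge into an inflection. At the critical points,
\begin{equation}\label{eq:ratio}
\frac{|M_ue|^2}{\covol M_u\Lambda}=\frac{xy}\pi\,\frac{\Pi(\theta_\pm)}{\theta_\pm^2},\qquad
\frac{\Pi(\theta_+)}{\theta_+^2}=\frac23\big(b-\sqrt{b^2-3}\big)<2.
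\end{equation}

We work in a compact invariant set containing the lattices of the proposition. By \eqref{eq:adm} and \eqref{eq:ratio}, there is $C_1\geq\pi$ such that a vector which is a side or a diagonal at one of its critical points belongs, up to sign, to
$$E(\Lambda)=\{e\in\Lambda\text{ primitive}:\ x,y>0,\ xy\le C_1\}.$$
The vectors of $E(\Lambda)$ with $x^3/y$ in a compact subset of $(0,\infty)$ are uniformly bounded.

We call $e\in E(\Lambda)$ \emph{good} if $xy<\pi$. A primitive vector $p$ of a lattice $L$ with $|p|^2<2\covol L$ is a side, since the other lattice lines parallel to $p$ miss the disc on $[0,p]$. By \eqref{eq:ratio}, a good vector is therefore a side at the critical point with value $\eps_+(e)$.

There are good vectors with arbitrarily small $x^3/y$. Indeed, after each right step we have $y_2<y_1$, so that $x_2y_2<x_2y_1-x_1y_2=\pi$, and $y_2\to\infty$.

\smallskip
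\emph{Step 1: contributions of critical points.} Fix $\eps_0>0$. Remove from the integrals \eqref{eq:H} small neighborhoods of the critical points with value $\eps_0$. For $\eps$ near $\eps_0$, the remaining integrands are bounded in $L^{3/2}$. They converge almost everywhere as $\eps\to\eps_0$, because $R^2$ is piecewise a nonconstant rational function of $u$. So the remaining part of $H$ is continuous at $\eps_0$.

Each removed neighborhood contributes a nonnegative term, which is zero unless $e$ is a side or a diagonal at the critical point $u_0$. At a nondegenerate critical point, write $\ell_e=\eps_0\pm\beta(u-u_0)^2+\cdots$ with $\beta>0$, and rescale $u-u_0$ by $|\eps-\eps_0|^{1/2}$. At an inflection, rescale by $|\eps-\eps_0|^{1/3}$. We need three cases.
\begin{enumerate}
\item[(i)] If $e$ is a side at a minimum, the term jumps up by $\pi\sqrt{\eps_0/2\beta}$ at $\eps_0$.
\item[(ii)] If $e$ is a side at a maximum or at an inflection, the term is unbounded.
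\item[(iii)] Let $e=e_1+e_2$ be a diagonal at a maximum. Where $e$ is a side, $R$ equals the circumradius of the triangle $e_1,e_2,e$, which is $\ell_e+\gamma(u-u_0)^2+\cdots$ with $\gamma\ge0$. If $\gamma>0$, then $e$ is a side on exactly one half of the neighborhood. For $\gamma\ge\beta$, the term is unbounded as $\eps\uparrow\eps_0$. For $\gamma<\beta$, it vanishes when $\eps>\eps_0$, and its limit from the left is
$$\sqrt{\frac{\eps_0}{2\beta}}\int_1^{\sqrt{\beta/(\beta-\gamma)}}\frac{dt}{\sqrt{t^2-1}}=\sqrt{\frac{\eps_0}{2\beta}}\,\arcosh\sqrt{\frac\beta{\beta-\gamma}}.$$
\end{enumerate}
We call $\eps_0$ \emph{singular} if $H$ has no finite limit there. The singular points are determined by $W$, and they lie in the discrete set $\{\eps_\pm(e):e\in E(\Lambda)\}$. It remains to exclude cancellation between different terms.

\smallskip
\emph{Step 2: coincidences.} A \emph{coincidence} is a pair $e'\ne e''$ in $E(\Lambda)$ with the same value of $x^3/y$.

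A periodic lattice has no coincidences. Indeed, $x$ and $y$ are eigenforms of a hyperbolic integer matrix. After multiplying them by constants, $x$ takes values in a real quadratic field and $y$ is its conjugate $\bar x$. For a coincidence, $\varrho=x(e')/x(e'')>0$ satisfies $\bar\varrho=\varrho^3$. Then $\varrho=\varrho^9$, so $\varrho=1$ and $e'=e''$.

\begin{lemma}\label{lem:coin}
Every nonempty compact invariant set $\mathcal K$ of lattices contains a lattice $\Lambda_0$ with a good vector $e$ such that each of the equations $\eps_+(e')=\eps_+(e)$ and $\eps_-(e')=\eps_+(e)$ has at most one solution $e'\in E(\Lambda_0)$.
\end{lemma}

\begin{proof}
Otherwise, in each lattice of $\mathcal K$, each good vector produces a coincidence with a comparable value of $x^3/y$. Two good vectors whose values of $x^3/y$ have a large enough ratio produce different coincidences. Being good is an open condition. By compactness, each lattice of $\mathcal K$ has two different coincidences formed by uniformly bounded vectors.

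Choose a basis of uniformly bounded length in each lattice of $\mathcal K$. There are then finitely many possibilities for the integer coordinates of these vectors. Regard $x$ and $y$ as linear forms on $\Z^2$, with classes $[x],[y]$ in the projective line. A coincidence says that
$$y(e')/y(e'')=\big(x(e')/x(e'')\big)^3.$$
This is an equation $[y]=\Psi([x])$, where $\Psi$ is a rational map whose critical points are the forms vanishing at $e'$ or $e''$. Different coincidences give different maps, and two different rational maps agree at finitely many points. So there are finitely many possible pairs $([x],[y])$.

Such a pair determines the lattice up to the flow $g_t$ and reflections in the axes. Since the bases are bounded, $\mathcal K$ is covered by finitely many compact orbit segments. It therefore contains a periodic lattice, which has no coincidences. This is a contradiction.
\end{proof}

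\emph{Step 3: proof of (1).} Let $e$ be a good vector of a periodic lattice, and suppose that $\eps_0=\eps_+(e)$ is not singular. By (ii), $b>\sqrt3$. As there are no coincidences, the jump (i) of $e$ must be cancelled by a single vector $e'$ with $\eps_-(e')=\eps_0$, which is in case (iii). Let $\beta_1$ be the constant of $e$, and let $\beta,\gamma$ be those of $e'$. Then
\begin{equation}\label{eq:GS}
\pi\sqrt{\beta/\beta_1}=\arcosh\sqrt{\beta/(\beta-\gamma)}.
\end{equation}
Rescaling the two axes multiplies $u$ and all lengths by constants, so it preserves $\beta/\beta_1$ and $\gamma/\beta$. We may therefore compute these ratios for a lattice with algebraic coordinates.

The equation $\eps_+(e)=\eps_-(e')$ shows that $\Pi(\theta_+)/\Pi(\theta_-)$ is algebraic. It is a nonconstant algebraic function of $b$ over $\Q$, so $b$ is algebraic. Hence so are $\beta/\beta_1$ and $\gamma/\beta$. By \eqref{eq:GS}, $e^{\pi\sqrt{\beta/\beta_1}}$ is algebraic. This contradicts the Gelfond--Schneider theorem, by which $e^{\pi t}=(-1)^{-it}$ is transcendental for real algebraic $t\ne0$.

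\smallskip
\emph{Step 4: proof of (2).} Suppose that the two functions are equal. Exchanging the lattices if necessary, let $r>0$. Apply Lemma \ref{lem:coin} to the set of limit points of $g_t\Lambda$ as $t\to-\infty$. We get $\Lambda_0$, a good vector $e$, and at most one further vector $e'$ with $\eps_-(e')=\eps_+(e)$.

Choose $t\ll0$ such that $\Lambda_1=g_t\Lambda$ and $\Lambda_2=P_{e^tr}\Lambda_1$ are close to $\Lambda_0$. They have the same singular points. Let $A_j$ and $B_j$ be the values of $\eps_+(e)$ and $\eps_-(e')$ in $\Lambda_j$. In a fixed small neighborhood of $\eps_+(e)$, only $A_j$ and $B_j$ can be singular for $\Lambda_j$. By Step 1, $A_j$ is singular unless $A_j=B_j$. Now
$$\eps_\pm(P_{r'}e)=\eps_\pm(e)\,(1+r'y/x)^{3/2}.$$
So $A_1<A_2$, which is already a contradiction if there is no $e'$. Likewise $B_1<B_2$. Since $e$ and $e'$ have different slopes, $A_j=B_j$ holds for at most one $j$.

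If $A_1=B_1$, then $A_2$ is singular and must equal $A_1$, which is false. If $A_1\ne B_1$, then $A_1$ is singular, so $A_1=B_2$. Then $A_2>B_2$ is singular too, but it exceeds both $A_1$ and $B_1$. This is again a contradiction. \qed

\section{Proof of Theorem B}\label{sec:B}

Put $F(t)=\Phi(g_t\Lambda_\alpha)$ and $\widehat F(\sigma)=\int_0^\infty F(t)e^{-\sigma t}dt$. By \eqref{eq:zeta} and \eqref{eq:A1},
\begin{equation}\label{eq:lap}
\zeta_\Or(s)-(2-s)\widehat F(s-1)\quad\text{is holomorphic in }\re s>\tfrac45.
\end{equation}
A \emph{right limit} of $F$ is a continuous function on $\R$ which is the pointwise limit of $F(\cdot+t_j)$ for some $t_j\to+\infty$. If $g_{t_j}\Lambda_\alpha\to\Lambda$, then $t\mapsto\Phi(g_t\Lambda)$ is a right limit. The next lemma is a continuous version of the principle of \cite{Ag,BS}, and is proved in the Appendix.

\begin{lemma}\label{lem:right}
Let $F$ be bounded and continuous, and let $\widehat F$ extend meromorphically to a neighborhood of a point of $i\R$. Let $G$ be a right limit of $F$, or a difference of two right limits. If $G(t)=O(e^{t/3})$ as $t\to-\infty$, then $G=0$.
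\end{lemma}

Let $p_k/q_k$ be the convergents of $\alpha=[a_0;a_1,a_2,\dots]$, and put
$$e_k=(x_k,y_k)=\big(2\pi(q_k\alpha-p_k),\,q_k/2\big).$$

\subsection{Unbounded partial quotients}
Along a subsequence, $x_ky_k\to0$. For $t_k=-2\log|x_k|\to+\infty$, the lattice $g_{t_k}\Lambda_\alpha$ has the primitive vector $(\pm1,|x_k|y_k)$. Such lattices stay in a compact set, and any limit $\Lambda$ contains $(1,0)$. By Lemma \ref{lem:Phi}, the right limit $\Phi(g_t\Lambda)$ is positive and is $O(e^{t/3})$ as $t\to-\infty$. Lemma \ref{lem:right} and \eqref{eq:lap} give (2).

\subsection{Bounded partial quotients, $\alpha$ not quadratic}
Now $\{g_t\Lambda_\alpha:t\ge0\}$ is relatively compact, so its limit points are admissible. The pairs $(a_{2j-1},a_{2j})$ take finitely many values and are not eventually periodic. Hence, for each $l$, there are two arbitrarily late equal blocks of $l$ consecutive pairs which are followed by different pairs. Otherwise each late block would determine the next pair, forcing periodicity.

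For even $k$, choose $t$ such that $g_te_k=(x,1)$; here $x>0$. Put
$$\eta=q_{k-1}/q_k=[0;a_k,\dots,a_1],\qquad\vartheta=[a_{k+1};a_{k+2},\dots].$$
Then $g_te_{k-1}=(-\vartheta x,\eta)$, and $x(\eta+\vartheta)=\pi$. Thus
$$g_t\Lambda_\alpha=P_{\pi/(\eta+\vartheta)}\big(\Z(0,1)+\Z(-\pi,\eta)\big).$$
Let $k$ be the last index of each of the two blocks, and let $l\to\infty$ along a subsequence. We obtain two limit lattices with the same $\eta$ and different $\vartheta$. They are of the form $\Lambda$ and $P_r\Lambda$ with $r\ne0$. The difference of right limits
$$G(t)=\Phi(P_{e^tr}g_t\Lambda)-\Phi(g_t\Lambda)$$
is $O(e^{t/3})$ by Lemma \ref{lem:Phi}. It is not zero, by Proposition \ref{prop:sing}(2) and \eqref{eq:scale}. Again Lemma \ref{lem:right} gives (2).

\subsection{Quadratic $\alpha$}
With a bar denoting Galois conjugation, let
$$\Lambda^*=\Big\{\Big(2\pi\omega,\ \frac{\bar\omega}{2(\bar\alpha-\alpha)}\Big):\omega\in\Z+\Z\alpha\Big\}=Q_r\Lambda_\alpha,\qquad r=\frac1{4\pi(\bar\alpha-\alpha)}.$$
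Multiplication by $\upsilon$ shows that $g_T\Lambda^*=\Lambda^*$ for $T=2\log\upsilon$. So $G(t)=\Phi(g_t\Lambda^*)$ is $T$-periodic, and $F(t)=G(t)+O(e^{-t/3})$ by Lemma \ref{lem:Phi}. Up to a function holomorphic in $\re\sigma>-\frac13$,
$$\widehat F(\sigma)=\frac1{1-e^{-\sigma T}}\int_0^TG(t)e^{-\sigma t}dt.$$
The poles are simple, and $2\pi ik/T$ is a pole exactly when the $k$-th Fourier coefficient of $G$ is nonzero. By Proposition \ref{prop:sing}(1), $G$ is not a trigonometric polynomial. With \eqref{eq:lap}, this proves (1).

In each of the three cases, the right limits of $F$ are not all equal to one constant. Hence $V(\eps)/\eps$ does not converge, and $\Or$ is not Minkowski measurable. \qed

\section{Proof of Theorem C}\label{sec:C}

In this section $N=3$ and $z_n=(x_n,w_n)$. Put $\eta=\frac23-a\in(0,\frac1{15}]$, so that $D=2/(2-\eta)$ and $\eta D=2(D-1)$. For $A>0$ and $\tau$ in the upper half-plane, let
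$$L(A,\tau)=\sqrt{A/\im\tau}\;(\Z+\Z\tau),$$
regarded as a lattice of covolume $A$ in a plane of $\R^3$. We write
$$v(\tau,\eps)=v(L(1,\tau),\eps),\qquad\bar v(y,\eps)=\int_0^1v(t+iy,\eps)\,dt.$$
Thus $\bar v$ is the mean of $v$ over a closed horocycle.

\subsection{The tube function}

\begin{proposition}\label{prop:horo}
There are constants $A,Y>0$ such that, with $A_u=Au^{-2/D}$ and $y_u=Yu^{-\eta}$,
$$V(\eps)=\int_1^\infty A_u^{3/2}\,\bar v\big(y_u,\eps A_u^{-1/2}\big)\,du+O(\eps^{41/20}).$$
\end{proposition}

\begin{proof}
We have $x_{n+1}^{-3}=x_n^{-3}+1+O(x_n^3)$, so $x_n^{-3}=n+O(\log n)$. Also
$$\log(w_{n+1}/w_n)=ix_n+\big(\tfrac i6-a\big)x_n^3+O(x_n^4).$$
Hence $|w_n|$ eventually decreases, and $|w_n|=Bn^{-a}(1+O(n^{-1/3}))$ for some $B>0$. For $|q|\le n/2$,
\begin{align*}
x_{n+q}-x_n&=-\tfrac13qn^{-4/3}\big(1+O((|q|+\log n)/n)\big),\\
w_{n+q}/w_n&=\exp\big(iqn^{-1/3}+O(|q|n^{-1}+q^2n^{-4/3})\big).
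\end{align*}

Put $\kappa=n^{1/3-a}+\eps n^{4/3-a}$, and assume that $\kappa$ is small. Since $a<\frac23$, each of $n^{-1/3}$, $n^{a-1}$ and $\eps n^a$ is at most $\kappa$. For $p,q\in\Z$, let
$$\theta=qn^{-1/3}-2\pi p,\qquad e=\big(-\tfrac13qn^{-4/3},\ Bn^{-a}\theta\big).$$
These vectors form a lattice, which we place in $\R\times\C$ with its second axis along $iw_n$.

Suppose that either $|e|<2\eps$, or $|z_{n+q}-z_n|<2\eps$ and $p$ is chosen with $|\theta|\le\pi$. The first coordinate gives $|q|=O(\eps n^{4/3})=O(\kappa n^a)$. The error in the exponent above is then $O(\kappa n^a\cdot|q|n^{-4/3})$, which is both $O(\kappa n^a|e|)$ and $O(\kappa n^a\eps)$. The second coordinate now gives $\theta=O(\eps n^a)=O(\kappa)$. Expanding the exponential, we obtain
$$z_{n+q}-z_n=e+O(\kappa|e|).$$

Add $n^{a-1}/(3B)$ times the second coordinate to the first. This linear map is $I+O(\kappa)$. It takes our lattice to the one spanned by $(0,Bn^{-a-1/3})$ and $(2\pi/(3n),\,2\pi Bn^{-a})$. The latter is congruent to $L(A_n,\tau_n)$, where
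$$\tau_u=2\pi u^{1/3}+iy_u,\qquad A=\frac{2\pi B}3,\qquad Y=\frac{2\pi}{3B}.$$

By Lemma \ref{lem:pert}, $v(L(A,\tau),\eps)$ changes by $O(\delta\eps^3)$ if $A$ changes by at most $\delta A$ and $\tau$ by at most $\delta\im\tau$. Passing from $n$ to $u\in[n,n+1]$ amounts to $\delta=O(n^{-a})$. Therefore
$$v(\Or-z_n,\eps)=\int_n^{n+1}v(L(A_u,\tau_u),\eps)\,du+O(\kappa\eps^3).$$

Divide $[1,K]$ into intervals on which $\re\tau_u$ grows by $1$. On each of them $A_u$, $y_u$ and $d\re\tau_u/du$ are constant up to a factor $1+O(u^{-1/3})$. The last, incomplete interval has length $O(K^{2/3})$. So we may replace the integrand by $A_u^{3/2}\bar v(y_u,\eps A_u^{-1/2})$, with a total error $O(\eps^3K^{2/3})$.

Take $K=\lceil\eps^{-9/8}\rceil$. The points $z_n$, $n\ge K$, lie on the surface obtained by rotating the polygonal line through the points $(x_n,|w_n|)$. This line has length $O(K^{-1/3})$ and stays within $O(K^{-a})$ of the axis. Since $\eps=O(K^{-a})$, the $\eps$-neighborhood of the surface has volume $O(\eps K^{\eta-1})$. By \eqref{eq:triv}, the same bound holds for the integral over $u\ge K$. By \eqref{eq:vor}, the total error is
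$$O\big(\eps^3K^{2/3+\eta}+\eps^4K^{5/3+\eta}+\eps K^{\eta-1}\big)=O\big(\eps^{(17-9\eta)/8}\big)=O(\eps^{41/20}).\qedhere$$
\end{proof}

Let $\mathcal F$ be the standard fundamental domain of $\Gamma=\mathrm{PSL}_2(\Z)$, let $dm$ be hyperbolic area, and write $y=\im\tau$. As $y\to0$, the mean of a bounded continuous $\Gamma$-invariant function over the closed horocycle of height $y$ tends to its mean over $\mathcal F$ \cite{Za,Sa}. Substitute $u=\eps^{-D}u'$ in Proposition \ref{prop:horo}. By \eqref{eq:triv} and dominated convergence, $\eps^{D-3}V(\eps)$ has a positive finite limit. So $\Or$ is Minkowski measurable of dimension $D$.

\subsection{Meromorphic continuation}
By \eqref{eq:triv}, the function
$$Z(\tau,s)=\int_0^\infty\eps^{s-4}v(\tau,\eps)\,d\eps$$
is holomorphic in $0<\re s<2$. It is $\Gamma$-invariant and bounded in $\tau$, locally uniformly in $s$. Let $\bar Z(y,s)=\int_0^1Z(t+iy,s)\,dt$, and write $\equiv$ for equality up to a function holomorphic in $\frac{19}{20}<\re s<2$. Note that $2-D\ge\frac{28}{29}>\frac{19}{20}$.

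The integral in Proposition \ref{prop:horo} is $O(\eps)$ for $\eps\ge1$. So, for $D<\re s<2$,
\begin{equation}\label{eq:mel}
\begin{split}
\int_0^1\eps^{s-4}V(\eps)\,d\eps&\equiv\int_1^\infty A_u^{s/2}\bar Z(y_u,s)\,du\\
&\equiv\frac{A^{s/2}Y^{1-\nu}}\eta\int_0^1\bar Z(y,s)\,y^{\nu-2}dy,
\end{split}
\end{equation}
where $\nu=1+(s/D-1)/\eta$, that is,
$$2\nu=1+\frac{s-1}{D-1}.$$
The half-plane $\re s>2-D$ becomes $\re\nu>0$. The points $D$ and $s_\rho$ become $\nu=1$ and $\nu=\rho/2$.

Let $E(\tau,\nu)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\im\gamma\tau)^\nu$ be the Eisenstein series, and let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ be the completed Riemann zeta function. We use the Fourier expansion \cite[Chapter 3]{Iw}
\begin{equation}\label{eq:eis}
E^*(\tau,\nu):=\xi(2\nu)E(\tau,\nu)=\xi(2\nu)y^\nu+\xi(2\nu-1)y^{1-\nu}+E_0(\tau,\nu).
\end{equation}
Here $E_0$ is entire in $\nu$ and has mean zero on closed horocycles. It decays exponentially as $y\to\infty$, locally uniformly in $\nu$.

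For $\tau\in\mathcal F$, only the trivial coset can have $\im\gamma\tau>1$. Unfolding gives, for $\re\nu>1$,
\begin{equation}\label{eq:unf}
\int_0^1\bar Z(y,s)\,y^{\nu-2}dy=\int_{\mathcal F}Z(\tau,s)\big(E(\tau,\nu)-y^\nu\mathbf 1_{y>1}\big)\,dm.
\end{equation}
Since $y^{1-\nu}$ is integrable on $\mathcal F$ for $\re\nu>0$, formula \eqref{eq:eis} continues the right side to this half-plane. Poles can come only from $\xi(2\nu-1)/\xi(2\nu)$ and $1/\xi(2\nu)$. Both are regular at $\nu=\frac12$. At $\nu=1$ there is a simple pole, with residue $\frac3\pi\int_{\mathcal F}Z(\tau,D)\,dm>0$. All other poles are among the points $\nu=\rho/2$. With \eqref{eq:zeta} and \eqref{eq:mel}, this proves (1).

\subsection{Every zero gives a pole}
Multiply \eqref{eq:unf} by $\xi(2\nu)$. The product is holomorphic at $s_\rho$, and its value there is $I_\rho(s_\rho)$, where
$$I_\rho(s)=\int_{\mathcal F}Z(\tau,s)E^*(\tau,\rho/2)\,dm,\qquad0<\re s<2.$$
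So the order of the pole equals the multiplicity of $\rho$ whenever $I_\rho(s_\rho)\ne0$.

The holomorphic function $I_\rho$ depends neither on $a$ nor on the orbit, and $a\mapsto s_\rho$ is injective. There are countably many $\rho$. Hence (2) follows once we show that no $I_\rho$ vanishes identically. By Fubini's theorem,
$$I_\rho(s)=\int_0^\infty\eps^{s-4}k(\eps)\,d\eps,\qquad k(\eps)=\int_{\mathcal F}v(\tau,\eps)E^*(\tau,\rho/2)\,dm.$$
By uniqueness of the Mellin transform, it suffices to show that the continuous function $k$ is not zero.

Let $\eps<\frac12$ and $\tau\in\mathcal F$. The lattice $L(1,\tau)$ has at most one pair of primitive vectors shorter than $2\eps$, and their length is $y^{-1/2}$. So the truncated cell is a ball with at most two caps removed:
$$v(\tau,\eps)=\eps^3\big(\tfrac43\pi-\psi(\eps^2y)\big),\qquad\psi(t)=2\pi\int_{1/(2\sqrt t)}^1(1-r^2)\,dr\quad\text{for }t>\tfrac14,$$
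and $\psi(t)=0$ for $t\le\frac14$. The term with $\psi$ is supported in $y>1$, where only the constant term of \eqref{eq:eis} contributes to the integral. Since $\xi(\rho)=0$, we get
\begin{align*}
\eps^{-3}k(\eps)&=\text{const}-\xi(\rho-1)\,\eps^\rho\int_0^\infty\psi(t)\,t^{-\rho/2}\frac{dt}t\\
&=\text{const}-\frac{2^{\rho+3}\pi\,\xi(\rho-1)}{\rho(\rho+1)(\rho+3)}\,\eps^\rho.
\end{align*}
Finally, $\xi(\rho-1)=\xi(2-\rho)\ne0$, because $\re(2-\rho)>1$. So $k\neq0$. \qed

\section{Examples}

Consider an orbit of the germ $f(z)=e^{2\pi i\alpha}z(1-\frac12|z|^2)$.

For the golden mean $\alpha=\frac{\sqrt5-1}2$, we can take $\upsilon=\frac{3+\sqrt5}2$. The quotient $V(\eps)/\eps$ is asymptotic to a nonconstant periodic function of $\log\eps$. The orbit has infinitely many complex dimensions in a vertical arithmetic progression, like the middle-third Cantor set, although it approaches the origin only at the rate $n^{-1/2}$.

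For $\alpha=\sqrt[3]2$, Roth's theorem gives $\mu=2$. The box dimension is again $1$, but the line $\re s=1$ is a natural boundary. The same holds for almost every $\alpha$.

For a Liouville number $\alpha$, the lower box dimension is $\frac23$ and the upper one is $1$. So an orbit of a cubic polynomial map of the plane, converging to a fixed point, need not have a box dimension.

\section{Concluding Remarks and Perspectives}

In \cite{MRR}, oscillations of the tube function are called resonant when they survive repeated integration and produce nonreal poles, and nonresonant when integration damps them out. Theorem B exhibits a third behavior: oscillations of leading order which make every point of the critical line singular. Among Neimark--Sacker germs this is the rule, and poles are the exception.

Corollary \ref{cor:rh} is a reformulation of the Riemann hypothesis in the line of \cite{Za}. It gives no new information on the zeros. Its content is that they are present in the metric geometry of a single orbit.

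Some questions remain open. We continue the zeta functions only to half-planes. We do not know whether the exceptional set in Theorem C is empty, and the proof names no explicit parameter outside it. The box dimensions in Theorem A do not depend on the Euclidean metric, but our proof of Proposition \ref{prop:sing} uses the one preserved by $Df(0)$. Finally, we have not treated degenerate germs with $\re c=0$, for which the approximation by lattices can fail.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
Let $\kappa\le\frac12$, and let $\Omega$ and $\Omega'$ be the truncated cells of $S$ and $S'$. Take $z\in\Omega'$ at distance more than $3\kappa\eps$ from $\partial\Omega'$. Points of $S$ with $|p|\geq 2\eps$ impose no condition on $\Omega$. For $p\in S$ with $0<|p|<2\eps$, the directions of $p$ and $p'$ differ by at most $2\kappa$. Hence
$$\Big\langle z,\frac p{|p|}\Big\rangle\le\Big\langle z,\frac{p'}{|p'|}\Big\rangle+2\kappa\eps\le\frac{|p'|}2-\kappa\eps\le\frac{|p|}2,$$
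and $z\in\Omega$. So $\Omega'\setminus\Omega$ lies in an inner boundary layer of $\Omega'$ of width $3\kappa\eps$. As $\Omega'$ is convex and lies in a ball of radius $\eps$, this layer has volume $O(\kappa\eps^N)$. The same holds with $S$ and $S'$ exchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Phi}]
The integrand defining $\Phi$ is positive, continuous in $\Lambda$, and at most $\pi\min(1,u^{-2})$. This gives the first statement.

For (1), we may assume $|r|\le1$. We have
$$M_uP_rM_u^{-1}=M_1P_{ur}M_1^{-1},\qquad M_uQ_rM_u^{-1}=M_1Q_{r/u}M_1^{-1}.$$
By Lemma \ref{lem:pert}, the two differences are bounded by constant multiples of
$$\int_0^\infty\min\big(u|r|,u^{-2}\big)du\quad\text{and}\quad\int_0^\infty\min\big(1,|r|/u,u^{-2}\big)du.$$
Both are $O(|r|^{1/3})$.

In (2), $M_ug_t\Lambda$ has a vector of length $e^{t/2}u^{-1/2}$, so its cell lies in a strip of that width. Thus $\Phi(g_t\Lambda)\le\int_0^\infty\min(2e^{t/2}u^{-1/2},\pi u^{-2})\,du=O(e^{t/3})$.
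\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:right}]
There is an open interval $I$ such that $\widehat F$ is holomorphic near $iI$. For a nonzero $\chi\in C_c^\infty(I)$, put $\psi(t)=\int\chi(\theta)e^{-i\theta t}d\theta$. Inserting a factor $e^{-\sigma t}$ and letting $\sigma\downarrow0$, we get
$$\int_0^\infty F(t)\psi(t-T)\,dt=\int\chi(\theta)\widehat F(i\theta)e^{i\theta T}d\theta.$$
This tends to $0$ as $T\to+\infty$, by the Riemann--Lebesgue lemma. By dominated convergence, $\int_\R G\psi\,dt=0$.

The function $\sigma\mapsto\int_\R G(t)\psi(t)e^{-\sigma t}dt$ is holomorphic in $0<\re\sigma<\frac13$ and continuous up to $\re\sigma=0$. It vanishes for small imaginary $\sigma$, since small translates of $\chi$ are still supported in $I$. By the reflection principle it vanishes identically, so $G\psi=0$. As $\psi$ is a nonzero entire function and $G$ is continuous, $G=0$.
\end{proof}

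\end{document}
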